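\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf j}\newcommand{\be}{\mathbf e}\newcommand{\bv}{\mathbf v}
\newcommand{\Id}{\mathrm{Id}}\newcommand{\rD}{\mathrm D}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}\newcommand{\cM}{\mathcal M}\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
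\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remarks}{Remarks}[section]
\numberwithin{equation}{section}

\title{A short proof of the KAM theorem for generalized SQG patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hassainia, Hmidi and Masmoudi on time quasi-periodic patches near the disc for the generalized surface quasi-geostrophic equation. The boundary is sought as a traveling wave in Lagrangian coordinates. The nonlocal part of the linearized operator is reduced in an explicit basis of oscillating exponentials, and a single Newton scheme corrects the solution together with this reduction. No action-angle variables, symbolic calculus or Egorov theorem are needed. The argument covers the exponents $\alpha\in(0,1)$, in place of $(0,\frac12)$, and produces $C^\infty$ solutions.
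\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the generalized surface quasi-geostrophic equation
\begin{equation}\label{gsqg}
\partial_t\Theta+u\cdot\nabla\Theta=0,\qquad u=-\nabla^\perp(-\Delta)^{-1+\frac\alpha2}\Theta,\qquad (t,x)\in\R\times\R^2,
\end{equation}
for $0<\alpha<1$. A patch is a solution $\Theta(t)=\mathbf 1_{D_t}$. Identify $\R^2$ with $\C$ and write $a\wedge b=\mathrm{Im}(\bar ab)$. If $z(t,\cdot)$ parametrizes $\partial D_t$ counterclockwise, the patch evolves by
\begin{equation}\label{cde}
\big(\partial_tz-\bv[z]\big)\wedge\partial_\theta z=0,\qquad
\bv[z](\theta)=\frac{C_\alpha}{2\pi}\int_0^{2\pi}\frac{\partial_\eta z(\eta)\,d\eta}{|z(\theta)-z(\eta)|^\alpha},\qquad
C_\alpha=\frac{\Gamma(\frac\alpha2)}{2^{1-\alpha}\Gamma(1-\frac\alpha2)}.
\end{equation}

\subsection{Periodic patches}
The unit disc is stationary. Burbea \cite{Bu} proved that uniformly rotating patches bifurcate from it for the Euler equation. For \eqref{gsqg} this is due to Hassainia and Hmidi \cite{HH} when $\alpha<1$, and to Castro, C\'ordoba and G\'omez-Serrano \cite{CCG} when $1\le\alpha<2$. The bifurcation takes place at the angular velocities $\kappa_1-\kappa_j$, $j\ge2$, where
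\begin{equation}\label{kappa}
\kappa_j(\alpha)\triangleq\frac{\Gamma(\frac12-\frac\alpha2)}{2\sqrt\pi\,\Gamma(1-\frac\alpha2)}\,
\frac{\Gamma(|j|+\frac\alpha2)}{\Gamma(|j|+1-\frac\alpha2)},\qquad j\in\Z.
\end{equation}

\subsection{Quasi-periodic solutions}
Exciting several modes at once leads to small divisors. Hassainia, Hmidi and Masmoudi \cite{HHM} constructed quasi-periodic patches near the disc for most $\alpha\in(0,\frac12)$. Related results were obtained by Berti, Hassainia and Masmoudi \cite{BHM} near Kirchhoff ellipses, by Hmidi and Roulley \cite{HR} for the shallow-water model, and by G\'omez-Serrano, Ionescu and Park \cite{GIP} for \eqref{gsqg} with $\alpha\in(1,2)$.

The proof in \cite{HHM}, the only one we know for that theorem, follows the strategy of \cite{BB,BBHM}. It uses action-angle variables to decouple the tangential and normal directions. At each step of a Nash--Moser scheme it then runs one KAM iteration for the transport term, conjugates by a pseudo-differential flow, and runs a second KAM iteration for the remainder. The conjugation requires a quantitative Egorov theorem, which is its main technical ingredient. A paradifferential alternative to such schemes has been developed by Alazard and Shao \cite{AS} for other equations; we do not use it.

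\subsection{Main result and ideas of the proof}
For $z=(1+2r)^{\frac12}e^{\ii\theta}$, equation \eqref{cde} reads $\partial_tr+F_\alpha[r]=0$, with
\[
F_\alpha[r]\triangleq\partial_\theta z\wedge\bv[z]
=\frac{C_\alpha}{2\pi}\int_0^{2\pi}\frac{\partial^2_{\theta\eta}\big[(1+2r(\theta))^{\frac12}(1+2r(\eta))^{\frac12}\sin(\eta-\theta)\big]}{|z(\theta)-z(\eta)|^\alpha}\,d\eta .
\]
As in \cite{HHM}, we set $r(t,\theta)=\tilde r(t,\theta+\Omega t)$ and obtain
\begin{equation}\label{master}
\partial_t\tilde r+\Omega\,\partial_\theta\tilde r+F_\alpha[\tilde r]=0 .
\end{equation}
The linear frequencies are $\Omega_j(\alpha)\triangleq j(\Omega+\kappa_1-\kappa_j)$.

\begin{theorem}\label{main}
Let $\Omega>0$ and $0<\underline\alpha<\overline\alpha<1$, and let $\mathbb S\subset\N\setminus\{0\}$ have $d\ge1$ elements. There is $\eps_0>0$ such that to every $\vec\eps=(\eps_j)_{j\in\mathbb S}\in(0,\infty)^d$ with $|\vec\eps\,|\le\eps_0$ corresponds a Cantor-like set $\mathtt C_\infty\subset(\underline\alpha,\overline\alpha)$ with the following properties.
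\begin{enumerate}
\item $|\mathtt C_\infty|\to\overline\alpha-\underline\alpha$ as $\vec\eps\to0$.
\item For each $\alpha\in\mathtt C_\infty$, equation \eqref{master} has a solution
\[
\tilde r(t,\theta)=\sum_{j\in\mathbb S}\eps_j\cos\big(j\theta+\omega_{\mathrm{pe},j}\,t\big)+\mathtt p(\omega_{\mathrm{pe}}t,\theta),
\]
where $\omega_{\mathrm{pe}}\in\R^d$ is Diophantine and $\mathtt p\in C^\infty(\T^{d+1},\R)$ is even in $(\varphi,\theta)$.
\item As $\vec\eps\to0$, uniformly in $\alpha\in\mathtt C_\infty$, we have $\omega_{\mathrm{pe}}\to(-\Omega_j(\alpha))_{j\in\mathbb S}$ and $\|\mathtt p\|_{H^s}=o(|\vec\eps\,|)$ for every $s$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(1) For $\overline\alpha<\frac12$ this contains \cite[Theorem 1.1]{HHM}. The range $[\frac12,1)$ is left open there. Here it only costs a few more terms in a Taylor expansion.

(2) As usual, Cantor-like refers to the construction of the set by an infinite sequence of excisions. We bound the excised measure by $C/\log(1/|\vec\eps\,|)$, whereas the proof in \cite{HHM} gives a small power of the amplitude. Neither theorem asserts a rate.
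\end{remarks}

The proof has four ingredients.

\smallskip
\noindent(1) \emph{Lagrangian traveling waves.} We look for quasi-periodic traveling waves, as in \cite{BFM,FG,GIP}, so the unknown is a function on $\T^d$. We solve $\partial_tz+c\,\partial_\theta z=\bv[z]$, with an unknown constant $c$, in place of \eqref{cde}. The linearized equation is then triangular in the frame of the curve, in the manner of \cite{LGJV}, and its transport part already has constant coefficients.

\smallskip
\noindent(2) \emph{An explicit basis.} The remaining operator of order $\alpha$ is almost diagonal on plane waves with a corrected phase. The change of basis is controlled by its Gram matrix. Phases of this kind, and the estimate of the Gram matrix by a change of variables, are due to Alazard and Baldi \cite[Section 12]{AB}, who treated time-periodic water waves. We observe that the same formula gives the off-diagonal decay of the conjugated remainder. This replaces the Egorov theorem.

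\smallskip
\noindent(3) \emph{Clusters.} The tangential modes are kept together in blocks of size $2d+1$. Reversibility then solves the bifurcation equation, so they need not be decoupled from the other modes. Non-resonance is imposed on determinants, as in \cite{You}, and is verified by the method of \cite{Ru,BBM}. Non-degeneracy is read off the meromorphic continuation in $\alpha$, an idea taken from \cite{HHM}.

\smallskip
\noindent(4) \emph{One iteration.} The phases and the reducing transformation are added to the unknowns, following the counterterm and approximate inverse methods of Moser \cite{Mo} and Zehnder \cite{Ze}. There are no nested iterations and no comparison of Cantor sets. Transformations are also carried from step to step in the recent work \cite{GZ}, where the transport conjugacy is retained.

\smallskip
No result of \cite{HHM} is used. We quote only the classical integral \eqref{fourier}, the sublevel set inequality \eqref{sub}, and the tame estimates for products and compositions recalled in Section \ref{tools}.

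\smallskip
\noindent\textbf{Notation.} Let $I=[\underline\alpha,\overline\alpha]$, $\mathbb S=\{j_1<\dots<j_d\}$ and $\bj=(j_1,\dots,j_d)$. For $\ell,\ell'\in\Z^d$ we always write
\[
j=\bj\cdot\ell,\qquad j'=\bj\cdot\ell',\qquad \be_\ell(\varphi)=e^{\ii\ell\cdot\varphi},\qquad \jp\ell=\max(1,|\ell|).
\]
On functions of $\varphi\in\T^d$, $\partial_\theta$ means $\bj\cdot\partial_\varphi$. We fix $\beta\in(\overline\alpha,1)$ and an integer $M\geq1$ such that
\[
\delta\triangleq\min\big(1-\beta,\ (M+1)(1-\beta)-1\big)>0 .
\]
When $\overline\alpha<\frac12$ one may take $M=1$.

\section{Lagrangian reformulation}

\subsection{Contour dynamics equation}
Given $\omega\in\R^d$ and a base point $\varphi$, we attach to each $Y:\T^d\to\C$ the function
\begin{equation}\label{lift}
y(t,\theta)=e^{\ii\theta}\,Y(\varphi+\omega t+\bj\theta).
\end{equation}
The derivatives $\partial_t$ and $\partial_\theta$ of $y$ correspond to $\omega\cdot\partial_\varphi Y$ and $\rD Y\triangleq\partial_\theta Y+\ii Y$. Let $Z$ be smooth and $C^1$-close to $1$, let $z$ be attached to it, and put $T\triangleq\rD Z$. The equation $\partial_tz+c\,\partial_\theta z=\bv[z]$ becomes
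\begin{equation}\label{F}
\cF(Z,\omega,c)\triangleq\omega\cdot\partial_\varphi Z+c\,T-\bv[Z]=0,\qquad
\bv[Z](\varphi)\triangleq\int_\T\mathtt k(\eta)\mathscr A(\varphi,\eta)\,e^{\ii\eta}\,T(\varphi+\bj\eta)\,d\eta,
\end{equation}
where
\[
\mathtt k(\eta)\triangleq\frac{C_\alpha}{2\pi}|e^{\ii\eta}-1|^{-\alpha},\qquad
\mathscr A(\varphi,\eta)\triangleq\Big|\frac{e^{\ii\eta}Z(\varphi+\bj\eta)-Z(\varphi)}{e^{\ii\eta}-1}\Big|^{-\alpha}.
\]
The quotient is smooth on $\T^{d+1}$ and close to $1$. So is $\mathscr A$, and $\mathscr A(\varphi,0)=|T(\varphi)|^{-\alpha}$. We recall the classical integral (see for instance \cite{HH})
\begin{equation}\label{fourier}
\int_\T\mathtt k(\eta)e^{\ii n\eta}\,d\eta=\kappa_n,\qquad n\in\Z.
\end{equation}
In particular $\cF(1,\omega,\kappa_1)=0$ for every $\omega$.

\subsection{Reversibility and polar coordinates}
Let $\mathcal SY(\varphi)\triangleq\overline{Y(-\varphi)}$. We say that $Z$ is \emph{reversible} if $\mathcal SZ=Z$. In that case $\mathcal ST=-T$, the function $\mathscr A$ is even in $(\varphi,\eta)$, and the substitution $\eta\mapsto-\eta$ gives $\mathcal S\cF=-\cF$. We shall use two consequences.
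\begin{itemize}
\item If $\mathcal SY=-Y$, then $Y\wedge T$ is odd and $\mathrm{Re}(Y/T)$ is even.
\item If $g$ is real and odd, and $h$ is real and even, then $(g-\ii h|T|^{-2})T$ is reversible.
\end{itemize}

\begin{lemma}\label{polar}
Let $Z=(1+2\mathtt y)^{\frac12}e^{\ii\vartheta}$ be a smooth reversible solution of \eqref{F} which is $C^1$-close to $1$, with $\mathtt y,\vartheta$ real and small. Then $\mathtt u\triangleq\mathtt y\circ(\Id+\vartheta\bj)^{-1}$ is smooth and even, and
\[
\tilde r(t,\theta)=\mathtt u\big((\omega-\Omega\bj)t+\bj\theta\big)
\]
solves \eqref{master}. If $Z=1+\eps\zeta$ with $\zeta$ bounded in $C^{s+1}$, then $\mathtt u=\eps\,\mathrm{Re}\,\zeta+O(\eps^2)$ in $C^s$.
\end{lemma}

\begin{proof}
The function $\mathtt y$ is even and $\vartheta$ is odd, so $\mathtt u$ is even. The curve $z(t,\theta)=e^{\ii\theta}Z(\omega t+\bj\theta)$ solves \eqref{cde}, and \eqref{cde} is invariant under time-dependent reparametrizations. The polar angle of $z(t,\theta)$ is $\bar\theta=\theta+\vartheta(\omega t+\bj\theta)$, and
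\[
\omega t+\bj\bar\theta=(\Id+\vartheta\bj)(\omega t+\bj\theta).
\]
Hence the curve is the polar graph with $r(t,\bar\theta)=\mathtt u(\omega t+\bj\bar\theta)$, which gives \eqref{master}. The last claim follows from $\mathtt y=\eps\,\mathrm{Re}\,\zeta+O(\eps^2)$ and $\vartheta=O(\eps)$.
\end{proof}

\section{Linearization and frequencies}

\subsection{Linearized operator}
Set
\[
\nu\triangleq\omega+c\,\bj,\qquad
Kh(\varphi)\triangleq\int_\T\mathtt k(\eta)\mathscr A(\varphi,\eta)h(\varphi+\bj\eta)\,d\eta,\qquad
L\triangleq\nu\cdot\partial_\varphi-\partial_\theta K .
\]
The operator $L$ is real. For reversible $Z$ it exchanges even and odd functions.

\begin{proposition}\label{lin}
For every smooth complex $Y$ and every smooth real $g$,
\begin{align}
d_Z\cF[Y]\wedge T&=L(Y\wedge T)+\rD\cF\wedge Y,\label{normal}\\
d_Z\cF[gT]&=(\nu\cdot\partial_\varphi g)\,T+g\,\rD\cF.\label{tangent}
\end{align}
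\end{proposition}

\begin{proof}
We compute with the functions \eqref{lift} and denote by $d$ the variation of $z$ in the direction $y$. Put $h=y\wedge z_\theta$. Let
\[
\mathcal V(x)=\frac{C_\alpha}{2\pi}\int_D|x-x'|^{-\alpha}dx',
\]
where $D$ is the domain enclosed by $z$. This is a $C^1$ function because $\alpha<1$. Green's formula gives $\bv=-\ii\nabla\mathcal V(z)$, that is, $\bv\wedge a=\nabla\mathcal V(z)\cdot a$ for any vector $a$. In particular $\bv\wedge z_\theta=\partial_\theta(\mathcal V(z))$.

The outward displacement of $\partial D$ times the length element is $h\,d\theta$. Hence $d(\mathcal V(z))=\bv\wedge y+Kh$, and
\[
d(\bv\wedge z_\theta)=\partial_\theta(\bv\wedge y+Kh),\qquad
d(z_t\wedge z_\theta)=\partial_th+\partial_\theta(z_t\wedge y),
\]
the second identity being the product rule. We subtract and use $z_t-\bv=\cF-cz_\theta$:
\[
d(\cF\wedge z_\theta)=(\partial_t+c\,\partial_\theta)h-\partial_\theta Kh+\partial_\theta(\cF\wedge y).
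\]
The left side is $d\cF\wedge z_\theta+\cF\wedge y_\theta$, and \eqref{normal} follows.

For \eqref{tangent}, note that $\bv$ commutes with reparametrizations, so $d\bv[gz_\theta]=g\,\partial_\theta\bv$. Therefore $d\cF[gz_\theta]=(g_t+cg_\theta)z_\theta+g\,\partial_\theta\cF$.
\end{proof}

\subsection{Structure of the linear frequencies}

\begin{lemma}\label{freq}
The following assertions hold.
\begin{enumerate}
\item For $k\ge0$, $1\le m\le M$, $\alpha\in I$ and all integers $n$ and $j<j'$,
\begin{gather}
|\partial_\alpha^k\kappa_j|\le C_k\jp j^{\beta-1},\qquad
|\partial_\alpha^k(\kappa_{j+n}-\kappa_j)|\le C_k\jp n^3\jp j^{\beta-2},\label{k1}\\
|\partial_\alpha^k(j'\kappa_{j'}^m-j\kappa_j^m)|\le C_k\sum_{j\le n<j'}\jp n^{\beta-1}\le C_k'|j-j'|^\beta.\label{k2}
\end{gather}
\item The functions $1,\kappa_1,\kappa_2,\dots$ are linearly independent on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
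For $j\ge0$ we have
\[
\frac{\kappa_{j+1}}{\kappa_j}=\frac{j+\frac\alpha2}{j+1-\frac\alpha2}=1-\frac{1-\alpha}{j+1-\frac\alpha2}.
\]
On a small complex neighborhood of $I$ this gives $|\kappa_j|\le C\jp j^{\mathrm{Re}\,\alpha-1}\le C\jp j^{\beta-1}$ and $|\kappa_{j+1}-\kappa_j|\le C\jp j^{\beta-2}$. Assertion (1) follows by summing consecutive differences and applying Cauchy's estimates.

For $j\ge2$, the rational function $\kappa_j/\kappa_1$ has a pole at $\alpha=2j$, where the preceding ones are regular. So the functions $\kappa_j/\kappa_1$, $j\ge1$, are independent. Moreover $1/\kappa_1$ is not rational, since it vanishes at $\alpha=-2,-4,\dots$ This proves (2).
\end{proof}

Define
\[
\mu_j\triangleq j\kappa_j,\qquad \nu^0\triangleq(\mu_{j_p})_{p=1}^d,\qquad \omega^0\triangleq\nu^0-\kappa_1\bj,\qquad
\lambda_\ell\triangleq\nu^0\cdot\ell-\mu_j .
\]
Then $\omega^0-\Omega\bj=(-\Omega_j)_{j\in\mathbb S}$. At $(Z,\omega,c)=(1,\omega^0,\kappa_1)$ we have $L\be_\ell=\ii\lambda_\ell\be_\ell$.

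Let $e_1,\dots,e_d$ be the canonical basis of $\Z^d$, and put
\[
\Lambda\triangleq\{k\in\Z^d:\bj\cdot k=0\},\qquad \cC\triangleq\{0,\pm e_1,\dots,\pm e_d\}.
\]
The \emph{clusters} are the sets $k+\cC$ with $k\in\Lambda$, and the singletons $\{\ell\}$ with $|j|\notin\mathbb S\cup\{0\}$. They form a partition of $\Z^d$ into sets of diameter at most $2$, and translations by $\Lambda$ permute them.

\begin{lemma}\label{cluster}
We have $\lambda_\ell\equiv\lambda_{\ell'}$ on $I$ if and only if $\ell$ and $\ell'$ lie in the same cluster.
\end{lemma}

\begin{proof}
Expand $\lambda_\ell$ in the independent functions $\mu_1,\mu_2,\dots$ If $|j|\notin\mathbb S\cup\{0\}$, the only term with index outside $\mathbb S$ is $-\mu_j$. It determines $j$, and the other terms then determine $\ell$. If $\ell\in k+\cC$ with $k\in\Lambda$, there is no such term and $\lambda_\ell=\nu^0\cdot k$, which determines $k$.
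\end{proof}

Let $\mathscr K$ be the family of the functions
\[
\frac{\lambda_\ell-\lambda_{\ell'}}{|\ell-\ell'|}\quad(\ell,\ell'\text{ in different clusters}),\qquad
\nu^0\cdot\xi,\qquad(\omega^0-\Omega\bj)\cdot\xi\qquad(\xi\in\R^d,\ |\xi|=1).
\]

\begin{proposition}[Transversality]\label{trans}
There are $q\ge1$, $\epsilon_*>0$ and $C>0$ with the following property. Let $f\in\mathscr K$, and let $X(\alpha)$ be a complex square matrix of size $n\le(2d+1)^2$ with $\|X-f\,\Id\|_{C^q(I)}\le\epsilon_*$. Then
\[
\big|\{\alpha\in I:|\det X(\alpha)|\le t\}\big|\le Ct^{1/q},\qquad 0<t\le1 .
\]
\end{proposition}

\begin{proof}
The elements of $\mathscr K$ are real analytic, and none vanishes identically. For the first two types this follows from Lemmas \ref{freq} and \ref{cluster}. For the third, suppose that $\sum_p\xi_pj_p(\kappa_{j_p}-\kappa_1-\Omega)\equiv0$. Then $\xi_p=0$ whenever $j_p\ge2$, and $\Omega\neq0$ forces $\xi=0$.

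Next, $\mathscr K$ is compact in $C^\infty(I)$. Consider a sequence of functions of the first type. If $\ell-\ell'$ and $j$ stay bounded, it takes finitely many values. Otherwise, by \eqref{k2}, $(\mu_j-\mu_{j'})/|\ell-\ell'|$ tends to $0$ along a subsequence, and a further subsequence converges to some $\nu^0\cdot\xi$.

By compactness there are $q\geq1$ and $c_*>0$ such that $\max_{k\le q}|\partial_\alpha^k(f^n)|\ge4c_*$ on $I$, for all $f$ and $n$ as above. Since $\mathscr K$ is bounded in $C^{q+1}$, we can cut $I$ into a fixed number of intervals, on each of which one of these derivatives has modulus at least $2c_*$. For small $\epsilon_*$, the same derivative of $g=\mathrm{Re}\det X$ has modulus at least $c_*$. If its order is $0$, the sublevel set is empty for $t<c_*$. Otherwise we apply the classical inequality (see \cite[Section 2]{CCW})
\begin{equation}\label{sub}
|g^{(k)}|\ge c_*\ \text{ on an interval }J,\ k\ge1\quad\Longrightarrow\quad\big|\{\alpha\in J:|g|\le t\}\big|\le C_k(t/c_*)^{1/k}.
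\end{equation}
\end{proof}

The integer $q$ is fixed from now on.

\subsection{Linear quasi-periodic solutions}

\begin{lemma}\label{init}
For $\mathtt a\in[0,1]^d$ there is a reversible trigonometric polynomial $\zeta_0$ of degree at most one, bounded with all its $\alpha$-derivatives uniformly in $\mathtt a$, such that
\[
\mathrm{Re}\,\zeta_0=\sum_p\mathtt a_p\cos\varphi_p,\qquad d_Z\cF(1,\omega^0,\kappa_1)[\zeta_0]=0 .
\]
\end{lemma}

\begin{proof}
Here $T=\ii$. Let $h_0=\sum_p\mathtt a_p\cos\varphi_p$, so that $h_0\wedge T=h_0$ and $Lh_0=0$. By \eqref{normal}, $d_Z\cF[h_0]=\ii f$ with $f$ real. This function is even by reversibility, and $d_Z\cF$ commutes with translations. Hence $f=\sum_p\mathtt a_pf_p(\alpha)\cos\varphi_p$ with smooth $f_p$. By \eqref{tangent} we may take
\[
\zeta_0=h_0-\ii\sum_p\mathtt a_p\,\frac{f_p}{\mu_{j_p}}\sin\varphi_p.\qedhere
\]
\end{proof}

\section{Functional tools}\label{tools}

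\subsection{Function spaces and matrices}
All objects depend smoothly on $\alpha$. For a number $a(\alpha)$ we put $\|a\|\triangleq\sum_{k\le q}|\partial_\alpha^ka|/k!$, which is submultiplicative. This quantity and the norms below are functions of $\alpha$, and all inequalities between them are pointwise in $\alpha$. For a function on a torus and $s\ge0$, set
\[
\|f\|_s\triangleq\sum_\ell\jp\ell^s\|f_\ell\|.
\]
A matrix $X=(X_{\ell'\ell})$ indexed by $\Z^d$ acts on Fourier coefficients. It is \emph{periodic} if $X_{\ell'+k,\ell+k}=X_{\ell'\ell}$ for all $k\in\Lambda$. We use the decay norms (compare \cite{BB2})
\[
|X|_s\triangleq\sum_{k\in\Z^d}\jp k^s\sup_\ell\|X_{\ell+k,\ell}\|
\quad\le\quad
\|X\|_s\triangleq\sum_{k\in\Z^d}\jp k^s\sup_\ell\jp j^\delta\|X_{\ell+k,\ell}\|.
\]
Since $\jp{k+k'}\le2\max(\jp k,\jp{k'})$, for $Y$ a matrix or a function we have
\begin{equation}\label{prod}
\|XY\|_s\le2^s\big(|X|_s\|Y\|_0+|X|_0\|Y\|_s\big),
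\end{equation}
and the same holds for matrices with $|\cdot|$ in place of $\|\cdot\|$. Similarly $|X^n|_s\le n^{s+1}|X|_0^{n-1}|X|_s$, so that
\begin{equation}\label{neumann}
|X|_0\le\tfrac12\quad\Longrightarrow\quad|(\Id+X)^{-1}-\Id|_s\le C_s|X|_s .
\end{equation}
The norm of a tuple is the sum of the norms of its components. An object has \emph{degree at most $N$} if it has no Fourier mode with $|\ell|>N$ and no matrix entry with $|\ell-\ell'|>N$.

\subsection{Tame maps}
Let $\cT$ be a map between such objects, possibly depending on $\alpha$ and defined on a ball for $\|\cdot\|_{s_0}$. We call it \emph{tame} if for $k=0,1,2$ and all $s\ge0$,
\begin{equation}\label{tame}
\|d^k\cT(x)[y_1,\dots,y_k]\|_s\le C_s\Big((1+\|x\|_{s+s_0})\prod_i\|y_i\|_{s_0}+\sum_i\|y_i\|_{s+s_0}\prod_{i'\ne i}\|y_{i'}\|_{s_0}\Big).
\end{equation}
We use the following classical facts \cite[Part II, Section 2]{Ham}. In the $C^s$ norms, estimates of the form \eqref{tame} hold for every $k$, with $s_0$ depending on $k$, for
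\begin{itemize}
\item products, derivatives and substitution into a smooth function;
\item composition with, and inversion of, diffeomorphisms of a torus close to the identity;
\item composites of maps that satisfy such estimates.
\end{itemize}
The $C^s$ norms and the Fourier norms are equivalent up to a fixed loss of derivatives. By the chain rule, the first $q$ derivatives in $\alpha$ of $\cT(x(\alpha))$ are finite sums of differentials. So these operations are tame in our sense, for a larger $s_0$.

Two linear operations are tame as well. The first is integration against $\mathtt k$, because each $\partial_\alpha^k\mathtt k$ is bounded in $L^1(\T)$. The second is division by $e^{\ii\eta}-1$ of a function vanishing at $\eta=0$, by Taylor's formula. Thus $Z\mapsto\mathscr A$ and $\cF$ are tame near $Z=1$.

Only finitely many tame maps, or families of maps with uniform estimates, occur below. The index $s_0$ is chosen large enough for all of them.

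\subsection{Estimates at a given scale}
Let $N\ge2$. We write $y\prec N^a$ if
\[
\|y\|_s\le C_sN^{a+\frac34s}\qquad\text{for all }s\ge0,
\]
with constants independent of $N$, $\alpha$ and $\vec\eps$. They may depend on the exponent $A$ below.

\begin{lemma}\label{scale}
Let $\cT$ be tame and let $x$ belong to its domain.
\begin{enumerate}
\item If $x\prec1$, $y\prec N^a$ and $y'\prec N^{a'}$, then
\[
\cT(x)\prec N^{s_0},\qquad d\cT(x)[y]\prec N^{a+2s_0},\qquad d^2\cT(x)[y,y']\prec N^{a+a'+3s_0}.
\]
\item Let $\Pi$ delete some Fourier modes or matrix entries, but none of degree at most $N$. If $y\prec N^a$, then $y-\Pi y\prec N^{-b}$ for every $b$.
\item If $x$ has degree at most $N^{2/3}$ and $\|\cT(x)\|_0\le N^{-A}$ with $A>0$, then $x\prec1$ and $\cT(x)\prec N^{-A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is \eqref{tame}. For (2), we have
\[
\|y-\Pi y\|_s\le N^{s-s'}\|y\|_{s'}\le C_{s'}N^{a+s-s'/4},
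\]
and we take $s'$ large. For (3), we have $\|x\|_s\le CN^{2s/3}$, hence $\|\cT(x)\|_{s'}\le C_{s'}N^{s_0+2s'/3}$. H\"older's inequality with $s'=\max(s,12(A+s_0))$ gives
\[
\|\cT(x)\|_s\le\|\cT(x)\|_0^{1-s/s'}\|\cT(x)\|_{s'}^{s/s'}\le C_sN^{-A+\frac1{12}s+\frac23s}.\qedhere
\]
\end{proof}

\section{Reduction of the nonlocal part}

\subsection{Change of basis}
Let $\rho=(\rho_1,\dots,\rho_M)$ be real functions on $\T^d$, with $\|\rho\|_{s_0}$ small. Put
\[
\rho[\kappa]\triangleq\sum_{m=1}^M\kappa^m\rho_m,\qquad S_j\triangleq j\rho[\kappa_j],\qquad
\psi_\ell\triangleq\be_\ell\,e^{\ii S_j},\qquad \Phi f\triangleq\sum_\ell f_\ell\psi_\ell .
\]

\begin{lemma}\label{basis}
The following assertions hold.
\begin{enumerate}
\item $\Phi$ is a bijection of $C^\infty(\T^d)$, and
\begin{equation}\label{Phi}
\|\Phi^{\pm1}f-f\|_s\le C_s\big(\|\rho\|_{s_0}\|f\|_{s+s_0}+\|\rho\|_{s+s_0}\|f\|_{s_0}\big).
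\end{equation}
\item Let $\mathtt r=(\mathtt r_j)_{j\in\Z}$ be a sequence of functions, with the norms $\sup_j\jp j^\delta\|\mathtt r_j\|_s$. The matrix $\cR$ defined by $\Phi\cR\be_\ell=\mathtt r_j\psi_\ell$ is periodic, and $(\rho,\mathtt r)\mapsto\cR$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A change of variables.} For a small real function $\gamma$, let $\phi_\gamma=\Id+\gamma\bj$. This is a diffeomorphism of $\T^d$ with Jacobian $1+\partial_\theta\gamma$. Set
\[
\cP(\gamma)f\triangleq\Big(\frac f{1+\partial_\theta\gamma}\Big)\circ\phi_\gamma^{-1}.
\]
The map $(\gamma,f)\mapsto\cP(\gamma)f$ is tame and linear in $f$, and $\cP(0)=\Id$. For the normalized $L^2$ product, $\langle f,\be_k\circ\phi_\gamma\rangle=(\cP(\gamma)f)_k$.

Let $\gamma_{jj'}=(S_{j'}-S_j)/(j'-j)$ for $j\ne j'$, and $\gamma_{jj}=0$. By \eqref{k2}, $\gamma_{jj'}$ is a linear combination of the $\rho_m$ whose coefficients are bounded in $\|\cdot\|$, uniformly in $j$ and $j'$. Since $j'-j=\bj\cdot(\ell'-\ell)$ and $S_0=0$, we have
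\[
\psi_{\ell'}\overline{\psi_\ell}=\be_{\ell'-\ell}\circ\phi_{\gamma_{jj'}},\qquad\psi_\ell=\be_\ell\circ\phi_{\gamma_{0j}}.
\]
Consequently
\begin{equation}\label{gram}
\langle f\psi_\ell,\psi_{\ell'}\rangle=\big(\cP(\gamma_{jj'})f\big)_{\ell'-\ell},\qquad
(\Phi^*f)_\ell\triangleq\langle f,\psi_\ell\rangle=\big(\cP(\gamma_{0j})f\big)_\ell .
\end{equation}

\emph{Estimates.} Any function satisfies $\|g_k\|\le\jp k^{-s-d-1}\|g\|_{s+d+1}$. So \eqref{gram} transfers the tame estimates of $\cP$ to $\Phi^*$ and to the matrices
\[
G_{\ell'\ell}\triangleq\langle\psi_\ell,\psi_{\ell'}\rangle,\qquad H_{\ell'\ell}\triangleq\langle\mathtt r_j\psi_\ell,\psi_{\ell'}\rangle .
\]
More precisely, $\Phi^*$ satisfies \eqref{Phi}; the map $\rho\mapsto G$ is tame for the norms $|\cdot|_s$, with $|G-\Id|_s\le C_s\|\rho\|_{s+s_0}$; and $(\rho,\mathtt r)\mapsto H$ is tame for the norms $\|\cdot\|_s$. Both matrices are periodic. By \eqref{neumann}, $G=\Phi^*\Phi$ is invertible and $\rho\mapsto G^{-1}$ is tame. The composition estimate gives
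\[
\|\psi_\ell-\be_\ell\|_s\le C_s\big(\|\rho\|_{s_0}\jp\ell^{s+s_0}+\|\rho\|_{s+s_0}\jp\ell^{s_0}\big),
\]
which is \eqref{Phi} for $\Phi$.

It remains to show that $\Phi^*$ is injective on $C^\infty$. Indeed, $\Phi^*$ annihilates $f-\Phi G^{-1}\Phi^*f$, so we then have $\Phi^{-1}=G^{-1}\Phi^*$ and $\cR=G^{-1}H$. Both assertions follow from \eqref{prod}.

\emph{Injectivity.} Fix $\alpha$. For $n\in\N$ and $t\in[0,1]$, define $\Phi_{n,t}$ like $\Phi$ but with the phases $tS_{j(n)}$, where $j(n)$ is the point of $[-n,n]$ closest to $j$. The corresponding functions $\gamma_{jj'}$ obey the same bounds. So the Gram matrix is within $\frac12$ of $\Id$ in operator norm, and
\[
\|\Phi_{n,t}f\|_{L^2}^2\ge\tfrac12\|f\|_{L^2}^2 .
\]
Now $\Phi_{n,t}$ is a finite sum of Fourier projections followed by multiplications by $e^{\ii tS_j}$, $|j|\le n$. It is therefore norm continuous in $t$ on $L^2$, and $\Phi_{n,0}=\Id$. By the method of continuity $\Phi_{n,1}$ is invertible, whence $\|\Phi_{n,1}^*f\|_{L^2}^2\ge\frac12\|f\|_{L^2}^2$.

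Let $f$ be smooth. By \eqref{gram}, the coefficients $(\Phi_{n,1}^*f)_\ell$ decay rapidly, uniformly in $n$. They equal $(\Phi^*f)_\ell$ as soon as $n\ge|j|$. Letting $n\to\infty$ gives $\|\Phi^*f\|_{L^2}^2\ge\frac12\|f\|_{L^2}^2$.
\end{proof}

\subsection{Conjugation of the linearized operator}
Taylor's formula in $\kappa$ defines real functions $a_m$ and $a_*(\kappa)$ by
\begin{equation}\label{taylor}
\kappa\,|T|^{-\alpha}\big(1+\partial_\theta\rho[\kappa]\big)^\alpha=\sum_{m=1}^M\kappa^ma_m+\kappa^{M+1}a_*(\kappa).
\end{equation}
They are tame functions of $(Z,\rho)$, and of $\kappa$ in a bounded set. We have $a_1=|T|^{-\alpha}$, and $a_m$ involves only $Z,\rho_1,\dots,\rho_{m-1}$. For $b\in\R^M$ put
\begin{equation}\label{E2}
\cM_m\triangleq\diag(j\kappa_j^m),\qquad
\cD_0\triangleq\diag(\nu\cdot\ell)-\sum_mb_m\cM_m,\qquad
E_{2,m}\triangleq\nu\cdot\partial_\varphi\rho_m+b_m-a_m .
\end{equation}

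\begin{proposition}\label{conj}
There is a periodic matrix $\cR$, which is a tame function of $(Z,\rho)$ near $(1,0)$ and vanishes at $(1,0)$, such that
\begin{equation}\label{conjeq}
-\ii L\Phi=\Phi(\cD_0+\cR)+\sum_mE_{2,m}\Phi\cM_m .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\ell$ and let $\gamma=\rho[\kappa_j]$. Then
\[
\psi_\ell(\varphi+\bj\eta)=\psi_\ell(\varphi)e^{\ii j\xi},\qquad \xi\triangleq\eta+\gamma(\varphi+\bj\eta)-\gamma(\varphi).
\]
The map $(\varphi,\eta)\mapsto(\varphi,\xi)$ is a diffeomorphism of $\T^{d+1}$ which is close to the identity and fixes $\{\eta=0\}$. Taking $\xi$ as the variable of integration, we get $K\psi_\ell=\mathcal I_j\psi_\ell$ with
\[
\mathcal I_j(\varphi)=\int_\T\mathtt k(\xi)\mathscr B(\varphi,\xi)e^{\ii j\xi}d\xi,\qquad
\mathscr B(\varphi,\xi)\triangleq\Big|\frac{e^{\ii\xi}-1}{e^{\ii\eta}-1}\Big|^\alpha\frac{\mathscr A(\varphi,\eta)}{1+\partial_\theta\gamma(\varphi+\bj\eta)}.
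\]
The smooth function $\mathscr B$ is a tame function of $(Z,\gamma)$, and $\mathscr B(\cdot,0)=|T|^{-\alpha}(1+\partial_\theta\gamma)^{\alpha-1}$. Write $\mathscr B=\sum_n\mathscr B_n(\varphi)e^{\ii n\xi}$. By \eqref{fourier},
\[
\mathcal I_j=\kappa_j\mathscr B(\cdot,0)+\mathcal J_j,\qquad \mathcal J_j\triangleq\sum_n(\kappa_{j+n}-\kappa_j)\mathscr B_n .
\]
Both $\mathcal I_j$ and $\mathcal J_j$ are linear in $\mathscr B$, and \eqref{k1} gives
\[
\|\mathcal I_j\|_s\le C_s\jp j^{\beta-1}\|\mathscr B\|_{s+3},\qquad
\|\mathcal J_j\|_s\le C_s\jp j^{\beta-2}\|\mathscr B\|_{s+3}.
\]
Differentiating and using \eqref{taylor}, we find
\begin{align*}
-\ii L\psi_\ell&=\big[\nu\cdot\ell+j\,\nu\cdot\partial_\varphi\gamma-j(1+\partial_\theta\gamma)\mathcal I_j+\ii\partial_\theta\mathcal I_j\big]\psi_\ell\\
&=\Big[\nu\cdot\ell+\sum_mj\kappa_j^m(E_{2,m}-b_m)+\mathtt r_j\Big]\psi_\ell,
\end{align*}
where
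\[
\mathtt r_j\triangleq-j\kappa_j^{M+1}a_*(\kappa_j)-j(1+\partial_\theta\gamma)\mathcal J_j+\ii\partial_\theta\mathcal I_j .
\]
By the choice of $\delta$, $\jp j^\delta\mathtt r_j$ is a tame function of $(Z,\rho)$, uniformly in $j$. It vanishes at $(1,0)$, where $\mathscr B=1$ and $a_*=0$. We conclude with Lemma \ref{basis}(2).
\end{proof}

\section{Proof of the main result}

\subsection{The extended system}
Put
\[
\eps\triangleq|\vec\eps\,|,\qquad N_0\triangleq\log(1/\eps),\qquad N_{n+1}\triangleq N_n^{3/2},\qquad
\mathtt a_p\triangleq\max\big(\eps_{j_p}/\eps,\ N_0^{-1}\big).
\]
Raising the smallest amplitudes in this way changes the leading term of the solution by $o(\eps)$ only. We always assume that $\eps$ is small. The unknown is
\[
x=(\zeta,\omega,\mathtt c,\rho,b,V,B).
\]
Here $\zeta$ is reversible; $\omega,\mathtt c,\rho,b$ are real; and $V,B$ are periodic complex matrices, with $B$ block diagonal for the partition into clusters. We set
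\[
Z=1+\eps\zeta,\qquad c=\kappa_1+\eps\mathtt c,\qquad U=\Id+V,\qquad\cD=\cD_0+B,\qquad\Psi=\Phi U .
\]
We shall solve $E(x)=0$, where $E=(E_1,E_2,E_3)$, the component $E_2$ is given by \eqref{E2}, and
\[
E_1\triangleq\eps^{-1}\cF(Z,\omega,c),\qquad
E_3\triangleq(\cD_0+\cR)U-U\cD=[\cD_0,V]+\cR U-UB .
\]
Identity \eqref{conjeq} becomes
\begin{equation}\label{key}
-\ii L\Psi=\Psi\cD+\Phi E_3+\sum_mE_{2,m}\Phi\cM_mU .
\end{equation}

The starting point is
\[
x_0\triangleq\big(\zeta_0,\ \omega^0,\ 0,\ 0,\ (1,0,\dots,0),\ 0,\ 0\big),
\]
with $\zeta_0$ from Lemma \ref{init}. The map $E$ is tame on a fixed ball around $x_0$, uniformly in $\vec\eps$. For $E_1$ this is seen by writing
\[
E_1=\omega\cdot\partial_\varphi\zeta+\mathtt c\,T+\int_0^1\big(\kappa_1\rD\zeta-d\bv[1+t\eps\zeta]\zeta\big)dt .
\]
For $E_3$ we use Proposition \ref{conj}, \eqref{prod}, and the fact that $[\cD_0,\cdot]$ multiplies the entry $(\ell',\ell)$ by a number of size $O(|\ell-\ell'|)$, by \eqref{k2}. Lemma \ref{init} and Proposition \ref{conj} give
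\begin{equation}\label{start}
\|E(x_0)\|_0\le C\eps=Ce^{-N_0}.
\end{equation}
All the iterates will be defined on the whole of $I$ and will satisfy
\begin{equation}\label{close}
\|x-x_0\|_{s_0+1}\le N_0^{-2}\qquad\text{on }I .
\end{equation}

\subsection{Non-resonance conditions}
For clusters $\fa\ne\fb$, let $\cD_\fa$ be the diagonal block of $\cD$ on $\fa$, and let $\mathcal A_{\fa\fb}$ be the linear map
\[
X\mapsto\cD_\fa X-X\cD_\fb
\]
on $\fa\times\fb$ matrices. Since $\cD_{\fa+k}=\cD_\fa+\nu\cdot k$ for $k\in\Lambda$, we have $\mathcal A_{\fa+k,\fb+k}=\mathcal A_{\fa\fb}$. Put
\[
\tau_1\triangleq q(d+1),\qquad\tau_0\triangleq(\tau_1+2)/\delta,\qquad\tau_2\triangleq q(d+1+\tau_0),\qquad\tau\triangleq\tau_2+(2d+1)^2+1 .
\]
Let $\cG(x,N)$ be the closed set of the $\alpha\in I$ for which the following conditions hold.
\begin{itemize}
\item[(a)] $|\nu\cdot k|\ge N^{-\tau_1}$ and $|(\omega-\Omega\bj)\cdot k|\ge N^{-\tau_1}$ for $0<|k|\le N$.
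\item[(b)] $|\det\cD_\fa|\ge N^{-\tau_2}$ if $\fa\ne\cC$ and $\dist(\fa,0)\le N$.
\item[(c)] $|\det\mathcal A_{\fa\fb}|\ge N^{-\tau_2}$ if $0<\dist(\fa,\fb)\le N$ and $\fb$ contains a point $\ell$ with $|j|\le N^{\tau_0}$.
\end{itemize}
From now on, $\sigma$ denotes an exponent that depends only on $\Omega$, $I$ and $\mathbb S$. It is increased finitely many times.

\begin{lemma}\label{nonres}
Assume \eqref{close} and $N\ge N_0$. Then $|I\setminus\cG(x,N)|\le C/N$. Moreover, on the $N^{-\tau}$-neighborhood of $\cG(x,N)$ in $I$,
\[
\|(\nu\cdot k)^{-1}\|+\|\cD_\fa^{-1}\|+\|\mathcal A_{\fa\fb}^{-1}\|\le N^\sigma
\]
for $k$ as in {\rm(a)}, for the blocks $\cD_\fa$ in {\rm(b)}, and for all pairs with $0<\dist(\fa,\fb)\le N$.
\end{lemma}

\begin{proof}
By \eqref{close} and \eqref{k2},
\[
\big\|(\cD_0)_{\ell\ell}-(\cD_0)_{\ell'\ell'}-(\lambda_\ell-\lambda_{\ell'})\big\|\le CN_0^{-2}|\ell-\ell'|,
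\]
and the entries of $B$ are $O(N_0^{-2})$. Divide the numbers in (a) by $|k|$, the matrix in (b) by $|\ell|$, and the map in (c) by $|\ell-\ell'|$, with $\ell\in\fa$ and $\ell'\in\fb$. These factors are at least $1$. By Lemma \ref{cluster}, each quotient is within $CN_0^{-2}$ of $f\,\Id$ in $C^q(I)$, for some $f\in\mathscr K$.

Proposition \ref{trans} shows that each condition in (a) fails on a set of measure at most $CN^{-\tau_1/q}$, and each condition in (b) or (c) on a set of measure at most $CN^{-\tau_2/q}$. There are $O(N^d)$ conditions of types (a) and (b). Up to translations by $\Lambda$, there are $O(N^{d+\tau_0})$ conditions of type (c). This gives the measure estimate.

The entries of these matrices are $O(N)$ in $C^q(I)$, so their determinants are $O(N^{(2d+1)^2})$ in $C^1(I)$. Hence (a)--(c) persist, up to a factor $\frac12$, on the $N^{-\tau}$-neighborhood. Cramer's rule then bounds the inverses and their derivatives by a power of $N$.

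Finally, consider a pair not covered by (c). Then $\fb=\{\ell\}$ with $|j|>N^{\tau_0}$, and $\fa=\{\ell'\}$ with $|j'|\ge|j|/2$. By \eqref{k2} and the weight in the norm of $B$,
\[
|\mathcal A_{\fa\fb}-\nu\cdot(\ell'-\ell)|\le CN|j|^{-\delta}\le CN^{-\tau_1-1}.
\]
So (a) gives $|\mathcal A_{\fa\fb}|\ge\frac14N^{-\tau_1}$, and the bound on the inverse follows as before.
\end{proof}

\subsection{Newton scheme}

\begin{proposition}\label{step}
There are $\sigma$ and $A_0$ such that for every $A\ge A_0$ there is $N(A)$ with the following property. Let $N\ge\max(N_0,N(A))$, and let $x$ have degree at most $N^{2/3}$ and satisfy \eqref{close}. Let $\cO$ be an open subset of $I$, contained in the $N^{-\tau}$-neighborhood of $\cG(x,N)$, on which $\|E(x)\|_0\le N^{-A}$. Then there is a correction $\hat x$ on $\cO$, of degree at most $N$, such that
\[
\hat x\prec N^{\sigma-A},\qquad E(x+\hat x)\prec N^{\sigma-2A}.
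\]
The formulas that define $\hat x$ do not involve $A$.
\end{proposition}

\begin{proof}
Call a term \emph{small} if it is $\prec N^{\sigma-A}$, and \emph{negligible} if it is $\prec N^{\sigma-2A}$. By Lemma \ref{scale}(3), $x\prec1$ and $E(x)$ is small. Lemma \ref{scale}, \eqref{prod}, \eqref{neumann} and \eqref{Phi} give the following rules.
\begin{itemize}
\item The operators $\Phi^{\pm1}$, $U^{\pm1}$, $\cM_m$, the differentials of tame maps and the inverses in Lemma \ref{nonres} preserve both classes.
\item A product of two small terms is negligible.
\item The part of a small term of degree greater than $N$ is negligible.
\end{itemize}
If $A_0$ and $N(A)$ are large, a small correction keeps $x$ in the domain of $E$, preserves $x\prec1$, and leaves $E$ small. We write $\Pi_N$ for the truncation at degree $N$, and we correct the three components of $E$ in turn.

\smallskip
\emph{Step 1: the normal part of $E_1$.} Let $w_p=\partial_{\varphi_p}\zeta\wedge T$. These functions and $E_1\wedge T$ are real and odd. We claim that there are a small real even function $h$ and a small $\hat\omega\in\R^d$ such that
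\begin{equation}\label{claim}
Lh+\hat\omega\cdot w+E_1\wedge T\quad\text{is negligible}.
\end{equation}

Let $Qf=(f_\ell)_{\ell\in\cC}\in\C^{2d+1}$. By \eqref{close} and $\mathtt a_p\ge N_0^{-1}$, we have $\|w_p/\mathtt a_p+\sin\varphi_p\|_{s_0}\le C/N_0$. By \eqref{close} and \eqref{Phi}, the images under $Q\Psi^{-1}$ of the $2d+1$ functions
\[
w_p/\mathtt a_p,\qquad\cos\varphi_p,\qquad1
\]
are within $C/N_0$, in the norm $\|\cdot\|$, of the images under $Q$ of $-\sin\varphi_p$, $\cos\varphi_p$ and $1$. They therefore form a basis of $\C^{2d+1}$, with a uniformly bounded inverse matrix. So there are a unique $\hat\omega\in\C^d$ and a unique complex combination $\mathtt e$ of $1$ and the $\cos\varphi_p$ such that
\[
y\triangleq-\Psi^{-1}\big(E_1\wedge T+\hat\omega\cdot w+\mathtt e\big)\qquad\text{satisfies}\qquad Qy=0 .
\]
Since $1/\mathtt a_p\le N$, the terms $\hat\omega$, $\mathtt e$ and $y$ are small.

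Let $\Pi$ keep the clusters at distance at most $N$ from $0$. As $y$ vanishes on $\cC$, Lemma \ref{nonres} allows us to define the small function $h=-\ii\Psi\cD^{-1}\Pi y$. By \eqref{key},
\[
Lh+\hat\omega\cdot w+E_1\wedge T+\mathtt e
=\Psi(\Pi y-y)+\Big(\Phi E_3+\sum_mE_{2,m}\Phi\cM_mU\Big)\cD^{-1}\Pi y,
\]
and the right side is negligible. Now take the real odd part of this identity. The even term $\mathtt e$ disappears, $h$ is replaced by its real even part, and $\hat\omega$ by its real part. This proves \eqref{claim}.

\smallskip
\emph{Step 2: the tangential part of $E_1$.} We have
\[
dE_1[Y,\hat\omega,\hat{\mathtt c}]=d_Z\cF[Y]+\hat\omega\cdot\partial_\varphi\zeta+\hat{\mathtt c}\,T .
\]
Let $Y_1=-\ii h|T|^{-2}T$, so that $Y_1\wedge T=h$. The function $Y_2=E_1+dE_1[Y_1,\hat\omega,0]$ is small, and $\mathcal SY_2=-Y_2$. By \eqref{normal},
\[
Y_2\wedge T=E_1\wedge T+Lh+\hat\omega\cdot w+\eps\,\rD E_1\wedge Y_1,
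\]
which is negligible by \eqref{claim}. Thus $Y_2=fT$ up to a negligible term, where $f=\mathrm{Re}(Y_2/T)$ is small and even. By Lemma \ref{nonres}, the equation
\[
\nu\cdot\partial_\varphi g+\hat{\mathtt c}=-\Pi_Nf
\]
has a small solution with $g$ real and odd and $\hat{\mathtt c}\in\R$. By \eqref{tangent}, $Y_2+dE_1[gT,0,\hat{\mathtt c}]$ is negligible.

We add the reversible function $\hat\zeta=\Pi_N(Y_1+gT)$ to $\zeta$, and we add $\hat\omega$ to $\omega$ and $\hat{\mathtt c}$ to $\mathtt c$. By Taylor's formula the new $E_1$ is negligible. The remaining steps do not change it. They still use the original $\nu$ and $\cD$, and $\hat\nu$ denotes the small change of $\nu$.

\smallskip
\emph{Step 3: the phases.} For $m=1,\dots,M$ in turn, let $E_{2,m}'$ be the current value of $E_{2,m}$, which is small. Solve
\[
\nu\cdot\partial_\varphi\hat\rho_m+\hat b_m=-\Pi_NE_{2,m}',
\]
with $\hat\rho_m$ of mean zero, and add the small real terms $\hat\rho_m$ and $\hat b_m$ to $\rho_m$ and $b_m$. The new value of $E_{2,m}$ is
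\[
E_{2,m}'-\Pi_NE_{2,m}'+\hat\nu\cdot\partial_\varphi\hat\rho_m,
\]
which is negligible. The components of smaller index are unchanged, because $a_m$ involves only $Z,\rho_1,\dots,\rho_{m-1}$.

\smallskip
\emph{Step 4: the remainder.} Let $E_3'$ and $\cD_0'$ be the current values of $E_3$ and $\cD_0$, and let $X=U^{-1}E_3'$, which is small. Let $\Pi$ now keep the blocks $(\fa,\fb)$ with $\dist(\fa,\fb)\le N$. Define
\[
\hat B_{\fa\fa}=X_{\fa\fa},\qquad W_{\fa\fb}=-\mathcal A_{\fa\fb}^{-1}X_{\fa\fb}\quad\text{for }0<\dist(\fa,\fb)\le N,
\]
all other blocks being zero. These matrices are periodic. They are small by Lemma \ref{nonres}, because the weights $\jp{\ell-\ell'}$ and $\jp j$ vary by a bounded factor within a block. They solve $[\cD,W]-\hat B=-\Pi X$.

Replacing $U$ by $U+UW$ and $B$ by $B+\hat B$ turns $E_3'$ into
\[
E_3'W+U(X-\Pi X)+U[\cD_0'-\cD_0,W]-UW\hat B,
\]
which is negligible. It stays negligible if we use $\hat V=\Pi_N(UW)$ in place of $UW$. This step changes neither $E_1$ nor $E_2$, and the proof is complete.
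\end{proof}

We now iterate. Let $\cG_{-1}=I$. Given $x_n$, define
\[
\cG_n\triangleq\cG_{n-1}\cap\cG(x_n,N_n),\qquad\cO_n\triangleq\{\alpha\in I:\dist(\alpha,\cG_n)<N_n^{-\tau}\}.
\]
Choose a smooth real cut-off $\chi_n(\alpha)$, supported in $\cO_n$ and equal to $1$ where $\dist(\alpha,\cG_n)\le\frac12N_n^{-\tau}$, with $\|\chi_n\|\le CN_n^{q\tau}$. Then $\chi_n=1$ on $\cO_{n+1}$. We set
\[
x_{n+1}\triangleq x_n+\chi_n\hat x_n\qquad\text{on }I,
\]
where $\hat x_n$ is the correction of Proposition \ref{step} for $(x_n,N_n,\cO_n)$.

\begin{proposition}\label{iter}
Let $A\ge\max(A_0,\ 2\sigma+5,\ \sigma+q\tau+s_0+\tau_1+5)$. If $\eps$ is small enough, depending on $A$, the sequence $(x_n)$ is well defined and does not depend on $A$. Each $x_n$ has degree at most $N_n^{2/3}$ and satisfies \eqref{close}, and
\begin{equation}\label{ind}
\|E(x_n)\|_0\le N_n^{-A}\ \text{ on }\cO_n,\qquad
\|x_{n+1}-x_n\|_s\le C_{s,A}N_n^{\sigma+q\tau+s-A}\ \text{ on }I .
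\end{equation}
Moreover, for each such $\eps$, \eqref{ind} holds with any larger exponent $A$ for all large $n$.
\end{proposition}

\begin{proof}
The first bound holds for $n=0$ by \eqref{start}. Assume that $x_n$ has the stated degree and satisfies \eqref{close} and the first bound. Proposition \ref{step} gives the second bound, and $x_{n+1}$ has degree at most $N_n=N_{n+1}^{2/3}$. In particular
\begin{equation}\label{incr}
\|x_{n+1}-x_n\|_{s_0+1}\le N_n^{-\tau_1-3},
\end{equation}
and summing these increments gives \eqref{close} for $x_{n+1}$. On $\cO_{n+1}$ we have $x_{n+1}=x_n+\hat x_n$, so
\[
\|E(x_{n+1})\|_0\le N_n^{\sigma+1-2A}\le N_{n+1}^{-A-1}.
\]
This closes the induction, with a gain of $1$ in the exponent. For fixed $\eps$, the same argument applies with $A+1$ in place of $A$ once $N_n$ is large enough. Induction on $A$ gives the last claim.
\end{proof}

\subsection{Final Cantor set and conclusion}

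\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps_0$ so that Proposition \ref{iter} applies with one value of $A$, and let
\[
\mathtt C_\infty\triangleq(\underline\alpha,\overline\alpha)\cap\bigcap_{n\ge0}\cG_n .
\]
By Lemma \ref{nonres},
\[
|I\setminus\mathtt C_\infty|\le C\sum_{n\ge0}N_n^{-1}\le C'/N_0,
\]
which proves (1).

By the last claim of Proposition \ref{iter}, $x_n$ converges in every norm $\|\cdot\|_s$ to a limit $x_\infty$, and $E(x_\infty)=0$ on $\mathtt C_\infty$. For $\alpha\in\mathtt C_\infty$, the function $Z=1+\eps\zeta_\infty$ is thus a smooth reversible solution of \eqref{F}. Lemma \ref{polar} provides a smooth even function $\mathtt u$ such that
\[
\tilde r(t,\theta)=\mathtt u(\omega_{\mathrm{pe}}t+\bj\theta),\qquad\omega_{\mathrm{pe}}\triangleq\omega_\infty-\Omega\bj,
\]
solves \eqref{master}. It has the required form, with the even function
\[
\mathtt p(\varphi,\theta)\triangleq\mathtt u(\varphi+\bj\theta)-\sum_p\eps_{j_p}\cos(\varphi_p+j_p\theta).
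\]
Given $k\in\Z^d\setminus\{0\}$, let $n$ be the least index with $|k|\le N_n$. Then $N_n\le N_0|k|^{3/2}$. Condition (a) for $x_n$ and \eqref{incr} give
\[
|\omega_{\mathrm{pe}}\cdot k|\ge N_n^{-\tau_1}-2N_n^{-\tau_1-2}\ge\tfrac12N_0^{-\tau_1}|k|^{-\frac32\tau_1}.
\]
So $\omega_{\mathrm{pe}}$ is Diophantine, and (2) is proved.

By \eqref{close}, $\omega_{\mathrm{pe}}$ is within $N_0^{-2}$ of $\omega^0-\Omega\bj=(-\Omega_j(\alpha))_{j\in\mathbb S}$. Finally, let $s\in\N$. For $\eps$ small enough, Proposition \ref{iter} applies to the same sequence with an exponent $A\ge\sigma+q\tau+s+2$. Hence $\|\zeta_\infty-\zeta_0\|_{s+1}\le C_s/N_0$. Since $|\eps\mathtt a_p-\eps_{j_p}|\le\eps/N_0$, Lemmas \ref{polar} and \ref{init} give
\[
\|\mathtt p\|_{H^s}\le C_s\big(\eps/N_0+\eps^2\big)=o(\eps).
\]
This proves (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} T. Alazard and P. Baldi. {\it Gravity capillary standing water waves}. Arch. Ration. Mech. Anal. 217 (2015), 741--830.

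\bibitem{AS} T. Alazard and C. Shao. {\it Paracomposition operators and paradifferential reducibility}. arXiv:2410.17211.

\bibitem{BBHM} P. Baldi, M. Berti, E. Haus and R. Montalto. {\it Time quasi-periodic gravity water waves in finite depth}. Invent. Math. 214 (2018), 739--911.

\bibitem{BBM} D. Bambusi, M. Berti and E. Magistrelli. {\it Degenerate KAM theory for partial differential equations}. J. Differential Equations 250 (2011), 3379--3397.

\bibitem{BB2} M. Berti and P. Bolle. {\it Quasi-periodic solutions with Sobolev regularity of NLS on $\T^d$ with a multiplicative potential}. J. Eur. Math. Soc. 15 (2013), 229--286.

\bibitem{BB} M. Berti and P. Bolle. {\it A Nash--Moser approach to KAM theory}. Fields Inst. Commun. 75 (2015), 255--284.

\bibitem{BFM} M. Berti, L. Franzoi and A. Maspero. {\it Traveling quasi-periodic water waves with constant vorticity}. Arch. Ration. Mech. Anal. 240 (2021), 99--202.

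\bibitem{BHM} M. Berti, Z. Hassainia and N. Masmoudi. {\it Time quasi-periodic vortex patches of Euler equation in the plane}. Invent. Math. 233 (2023), 1279--1391.

\bibitem{Bu} J. Burbea. {\it Motions of vortex patches}. Lett. Math. Phys. 6 (1982), 1--16.

\bibitem{CCW} A. Carbery, M. Christ and J. Wright. {\it Multidimensional van der Corput and sublevel set estimates}. J. Amer. Math. Soc. 12 (1999), 981--1015.

\bibitem{CCG} A. Castro, D. C\'ordoba and J. G\'omez-Serrano. {\it Existence and regularity of rotating global solutions for the generalized surface quasi-geostrophic equations}. Duke Math. J. 165 (2016), 935--984.

\bibitem{FG} R. Feola and F. Giuliani. {\it Quasi-periodic traveling waves on an infinitely deep perfect fluid under gravity}. Mem. Amer. Math. Soc. 295 (2024).

\bibitem{GZ} J. Geng and G. Zhou. {\it Quasi-periodic traveling waves for the quasi-geostrophic equation on the $\beta$-plane}. arXiv:2612.16460.

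\bibitem{GIP} J. G\'omez-Serrano, A. D. Ionescu and J. Park. {\it Quasiperiodic solutions of the generalized SQG equation}. Annals of Mathematics Studies; arXiv:2303.03992.

\bibitem{Ham} R. S. Hamilton. {\it The inverse function theorem of Nash and Moser}. Bull. Amer. Math. Soc. 7 (1982), 65--222.

\bibitem{HH} Z. Hassainia and T. Hmidi. {\it On the V-states for the generalized quasi-geostrophic equations}. Comm. Math. Phys. 337 (2015), 321--377.

\bibitem{HHM} Z. Hassainia, T. Hmidi and N. Masmoudi. {\it KAM theory for active scalar equations}. Mem. Amer. Math. Soc. 314 (2025), no. 1596; arXiv:2110.08615.

\bibitem{HR} T. Hmidi and E. Roulley. {\it Time quasi-periodic vortex patches for quasi-geostrophic shallow-water equations}. arXiv:2110.13751.

\bibitem{LGJV} R. de la Llave, A. Gonz\'alez, \`A. Jorba and J. Villanueva. {\it KAM theory without action-angle variables}. Nonlinearity 18 (2005), 855--895.

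\bibitem{Mo} J. Moser. {\it Convergent series expansions for quasi-periodic motions}. Math. Ann. 169 (1967), 136--176.

\bibitem{Ru} H. R\"ussmann. {\it Invariant tori in non-degenerate nearly integrable Hamiltonian systems}. Regul. Chaotic Dyn. 6 (2001), 119--204.

\bibitem{You} J. You. {\it Perturbations of lower dimensional tori for Hamiltonian systems}. J. Differential Equations 152 (1999), 1--29.

\bibitem{Ze} E. Zehnder. {\it Generalized implicit function theorems with applications to some small divisor problems, I}. Comm. Pure Appl. Math. 28 (1975), 91--140.

\end{thebibliography}
\end{document}
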